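\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\adl}{\mathrm{ad}_l\,}
\newcommand{\adr}{\mathrm{ad}_r\,}
\newcommand{\Bc}{\check{B}}
\newcommand{\Uc}{\check{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\kow}{\varDelta}
\newcommand{\ot}{\otimes}
\newcommand{\pt}{\pi_\Theta}
\newcommand{\ract}{\triangleleft}
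\newcommand{\Tt}{T'_\Theta}
\newcommand{\vep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{$\blacksquare$\medskip}

\title{Reflection Equation Coideals Generate\\ Quantum Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Bc$ be Letzter's coideal subalgebra for an irreducible symmetric pair. We show that the left coideal generated by any nonscalar central element generates $\Bc$ up to Cartan elements, and that it has the same invariants as $\Bc$. This proves two conjectures of Kolb for all types and all parameters.

More precisely, we determine the algebra generated by a coideal of Noumi-Sugitani-Dijkhuizen type inside $\Bc$. It is the locally finite part, under the adjoint action of the Levi factor, of an explicit subalgebra of finite index. No assumption on the matrix defining the coideal is needed beyond a nontriviality condition: the reflection equation, and invertibility on simple modules, follow from the inclusion in $\Bc$.
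\end{abstract}

\section{Introduction}
The reflection equation goes back to Cherednik's study of particles on a half line \cite{Ch}. Its constant solutions give rise to coideals in quantum groups. In this paper we determine what such a coideal generates when it lies in a quantum symmetric pair.

Let $\theta$ be an involution of a complex semisimple Lie algebra $\gfrak$. There are two ways to deform $U(\gfrak^\theta)$ inside the simply connected quantized enveloping algebra $\Uc$. For classical $\gfrak$, Noumi, Sugitani, and Dijkhuizen \cite{Nou}, \cite{NS}, \cite{Dij} place a solution $J$ of the reflection equation between two $L$-operators. The entries of the product span a coideal $L_J$. Letzter \cite{L99}, \cite{L02} defines a left coideal subalgebra $\Bc$ by generators, for every $\theta$, and shows that the classical examples are contained in her algebras.

Kolb \cite{K08} went in the opposite direction. The center $Z(\Bc)$ has a basis $\{d_\mu\}$ indexed by a set $P_{Z(\Bc)}$ of dominant weights \cite{KL}. Let $L_\mu$ be the left coideal generated by $d_{-w_0\mu}$. Kolb showed that for minimal $\mu$ it comes from a solution of the reflection equation. He conjectured that $L_\mu$ and $\Bc$ have the same invariants in every finite dimensional simple module. His Conjecture 1 asserts this for simple $\gfrak$ and minimal $\mu$, and his Conjecture 2 for all irreducible pairs and all (nonzero) $\mu$. He proved the first for the pair $FII$ and the second for Satake diagrams without black vertices. For the classical pairs and one suitable $\mu$ the assertion follows from \cite{NS} and \cite{L02}.

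Kolb and Stokman \cite{KS} later attached coideal subalgebras to characters of reflection equation algebras. The universal $K$-matrix \cite{BK}, \cite{K20}, \cite{AV} supplies a matrix $J$ with $L_J\subseteq\Bc$ for every module. The closest earlier result is due to De Commer and Matassa \cite{DM}. For real $q>0$ and a $\ast$-invariant form of $\Bc$, they prove that the algebra generated by all these coideals together has the same image as $\Bc$ in each finite dimensional module. This compares two completions and does not identify the algebra itself. We address the following questions.
\begin{quote}
1) What does the inclusion $L_J\subseteq \Bc$ imply about the matrix $J$?

2) Which subalgebra of $\Bc$ is generated by a single coideal $L_J$?
\end{quote}
Theorem \ref{thm1} answers the first. The inclusion forces $J$ to commute with $\Bc$ and to solve the reflection equation. Between simple modules a nonzero $J$ is invertible and unique up to a scalar, and there is a formula for $\dim L_J$.

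Theorem \ref{thm2} answers the second. Let $\cM\subseteq\Bc$ be the quantum group of the black vertices. The algebra generated by $L_J$ is the $\cM$-locally finite part of a subalgebra $\Bc_\Lambda$ of finite index in $\Bc$, which depends on $J$ only through a lattice $\Lambda$. It contains all of Letzter's generators $B_i$ for white vertices, and $\Bc_\Lambda$ is its localization at a monoid of Cartan elements. Both conjectures of \cite{K08} follow in Corollary \ref{conj}.

The proofs involve no case analysis and do not use the universal $K$-matrix. Two ideas are borrowed. The product formula in Lemma \ref{fusion} is the usual fusion of solutions of the reflection equation, in the form of \cite[Section 2]{K20}. The projection $\psi$ of Section \ref{letzter} is a version of the Letzter map of Kolb and Yakimov \cite{KY21}, and Lemma \ref{image} is close in spirit to their formula for the tensor quasi $K$-matrix \cite{KY26}.

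Section \ref{QG} collects the facts that we quote. Section \ref{coideals} introduces the coideals $L_J$ and states the two theorems. Section \ref{matrices} treats question 1) by analyzing the leading term of $J$. Section \ref{generated} treats question 2) and proves the conjectures.

\section{Quantum groups and quantum symmetric pairs}\label{QG}
\subsection{Notations}
We mostly keep the notation of \cite{K08}. Let $\pi=\{\alpha_1,\dots,\alpha_n\}$ be the simple roots of $\gfrak$. Let $Q$, $P$, and $P^+$ be the root lattice, the weight lattice, and the set of dominant weights. We write $w_0$ for the longest element of the Weyl group and $2\rho$ for the sum of the positive roots. The invariant form satisfies $(\alpha,\alpha)=2$ for short roots. Fix $M$ with $(P,P)\subseteq\frac1M\Z$. Let $\cC$ be a field of characteristic zero with an element $q^{1/M}\neq 0$ that is not a root of unity. The setting of \cite{K08} is $\cC=\mathbb{C}(q^{1/M})$. The symbol $\doteq$ means equality up to a factor in $\cC^\times$.

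The Hopf algebra $\Uc$ has the usual generators $x_i$, $y_i$, and $\tau(\lambda)$ for $\lambda\in P$. With $t_i=\tau(\alpha_i)$ the coproduct is
\[
\kow x_i=x_i\ot1+t_i\ot x_i,\quad \kow y_i=y_i\ot t_i^{-1}+1\ot y_i,\quad \kow\tau(\lambda)=\tau(\lambda)\ot\tau(\lambda).
\]
The antipode satisfies $\sigma^2(u)=\tau(-2\rho)u\tau(2\rho)$. Let $U^+$, $U^-$, $G^+$, $G^-$, and $U^0$ be the subalgebras generated by the $x_i$, the $y_i$, the $x_it_i^{-1}$, the $y_it_i$, and the $\tau(\lambda)$, respectively. Multiplication identifies both $U^-\ot U^0\ot U^+$ and $G^-\ot U^0\ot U^+$ with $\Uc$. Weights of elements of $\Uc$ refer to conjugation $u\mapsto\tau(\lambda)u\tau(-\lambda)$.

A \emph{module} is a finite dimensional left $\Uc$-module of type one. Modules are semisimple, and the simple module $V(\lambda)$ with highest weight vector $v_\lambda$ has the same character as in the classical case. We regard the dual $V_\nu^*$ of a weight space as a subspace of $V^*$. References for this and the next two subsections are \cite{Jan} and, for the above generality of $q$, \cite[Chapter 3]{VY}.

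\subsection{The universal $R$-matrix}
We use the $R$-matrix
\[
\cR=\kappa\sum_a f_a\ot e_a ,
\]
which is inverse to the one in \cite[Chapter 7]{Jan}. Here $\kappa$ acts on $V_\nu\ot V'_{\nu'}$ by $q^{(\nu,\nu')}$. Each index $a$ has a weight $\beta_a\ge0$. The $e_a$ and the $f_a$ with $\beta_a=\beta$ form bases of $U^+_\beta$ and $U^-_{-\beta}$, and $e_0=f_0=1$. If one leg acts on a module, the other leg lies in $\Uc$. One has
\begin{equation}\label{R}
\cR\kow(u)=\kow^\op(u)\cR,\quad (\kow\ot\id)\cR=\cR_{13}\cR_{23},\quad(\id\ot\kow)\cR=\cR_{13}\cR_{12},
\end{equation}
and hence the Yang-Baxter equation.

Let $\mathsf T_i$ denote Lusztig's automorphisms as in \cite[Chapter 8]{Jan}. They are implemented on modules by operators that preserve each sum of weight spaces stable under $x_i$ and $y_i$. A reduced expression of $w_0$ orders the positive roots as $\gamma_1,\dots,\gamma_r$ and defines root vectors $x_{\gamma_m}$, $y_{\gamma_m}$. By \cite[8.30]{Jan},
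\begin{equation}\label{prod}
\sum_a f_a\ot e_a=\Xi_1\Xi_2\cdots\Xi_r,
\end{equation}
where $\Xi_m$ is a power series in $y_{\gamma_m}\ot x_{\gamma_m}$ with constant term $1$.

\subsection{The locally finite part}
The adjoint actions are $(\adl u)z=u_{(1)}z\sigma(u_{(2)})$ and $(\adr u)z=\sigma(u_{(1)})zu_{(2)}$. By the theorem of Joseph and Letzter \cite{JL}, their locally finite parts are
\begin{equation}\label{JL}
F_l(\Uc)=\bigoplus_{\lambda\in P^+}(\adl\Uc)\tau(-2\lambda),\qquad F_r(\Uc)=\bigoplus_{\lambda\in P^+}(\adr\Uc)\tau(2\lambda),
\end{equation}
and the summands for $\lambda$ have dimension $(\dim V(\lambda))^2$.

\subsection{Quantum symmetric pairs}
Let $\theta$ be maximally split, and let $\Theta$ be the induced involution of $P$. Put $\pt=\{\alpha_i\,|\,\Theta\alpha_i=\alpha_i\}$. An index $i$ is \emph{black} if $\alpha_i\in\pt$ and \emph{white} otherwise. The letter $j$ always denotes a black index. One has $\Theta=-w_0'\delta$, where $w_0'$ is the longest element of the Weyl group of $\pt$, and $\delta$ is a diagram automorphism with $\delta^2=\id$ that commutes with $w_0'$ and $w_0$. For white $i$ write $\delta\alpha_i=\alpha_{p(i)}$. The element $w_0'\alpha_i-\alpha_i\in\Z\pt$ is fixed by $\Theta$, which gives
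\begin{equation}\label{wsym}
w_0'\alpha_i-\alpha_i=w_0'\alpha_{p(i)}-\alpha_{p(i)}.
\end{equation}
We assume throughout that $\theta$ is not the identity on any simple ideal of $\gfrak$. Equivalently, each component of the Dynkin diagram has a white vertex.

Let $\cM$ be generated by all $x_j,y_j,t_j^{\pm1}$, and put $\cM^\pm=\cM\cap U^\pm$. Let $P^\Theta$ be the lattice of $\Theta$-fixed weights and $\Tt=\tau(P^\Theta)$. Then $\cH=\cM\Tt$ is a Hopf subalgebra. (Products of subsets denote linear spans.) The algebra $\Bc$ is generated by $\cH$ and the elements
\[
B_i=y_it_i+s_it_i+d_i\tilde\theta(y_i)t_i\qquad (i\text{ white}),
\]
where $s_i\in\cC$ and $d_i\in\cC^\times$. Here $\tilde\theta(y_i)\in G^+$ is a nonzero vector of weight $-\Theta\alpha_i$ in the finite dimensional simple $(\adr\cM)$-module generated by $t_{p(i)}^{-1}x_{p(i)}$. This generator is annihilated by all $\adr y_j$. Put $B_j=y_jt_j$. Choose a set of multiindices $I$ such that the monomials $y_I$ form a basis of $U^-$, and let $B_I$ be the corresponding monomials in the $B_i$. We use only two facts about $\Bc$:
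\begin{equation}\label{axioms}
\kow\Bc\subseteq\Uc\ot\Bc,\qquad \Bc=\bigoplus_I B_I\cM^+\Tt .
\end{equation}
For Letzter's algebras, with any admissible parameters, they are proved in \cite[Section 7]{L02}; see also \cite[Section 3.2]{K08}. Over other fields we take (\ref{axioms}) as the condition on the parameters.

\subsection{The Letzter map}\label{letzter}
Let $h:P\to\mathbb{Q}$ be the linear map with $h(\alpha_i)=1$ for white $i$ and $h(\alpha_j)=0$. Then $h\circ\Theta=-h$ and $h\circ\delta=h$. Give an element of $\Uc$ of weight $\beta$ the \emph{degree} $h(\beta)$, and write $u^{(m)}$ for the component of $u$ of degree $m$. The three summands of $B_i$ have degrees $-1$, $0$, and $1$. The subalgebra
\[
\cA=G^-\Tt\cM^+
\]
is graded, with degrees at most $0$. The lowest component of $B_I$ is the corresponding monomial in the $y_it_i$. Hence (\ref{axioms}) shows that the lowest components of the nonzero elements of $\Bc$ are exactly the nonzero homogeneous elements of $\cA$. It also shows that
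\begin{equation}\label{deg0}
\text{an element of $\Bc$ without components of negative degree lies in $\cH$.}
\end{equation}

Let $\psi:\Uc\to\cA$ be the projection along the sum of all $G^-\tau(\gamma)U^+_\beta$ with $\gamma\notin P^\Theta$ or $h(\beta)>0$. This sum is stable under left and right multiplication by $x_j$, $y_j$, and $\Tt$. So $\psi$ is a degree preserving map of $\cH$-bimodules, and in particular it commutes with $\adl\cH$. It does not change the lowest component of an element of $\Bc$. By induction on the degree it restricts to a bijection
\[
\psi:\Bc\to\cA,\qquad\text{with }\psi(B_i)=y_it_i .
\]

If $b\in\Bc$ has no components of degree below $-1$, then $b^{(-1)}$ determines $b^{(1)}$ by (\ref{deg0}). We thus obtain a map of $\cH$-bimodules
\begin{equation}\label{vartheta}
\vartheta:\cA^{(-1)}\to\Uc^{(1)},\quad \vartheta(b^{(-1)})=b^{(1)},\qquad\text{with }\vartheta(y_it_i)=d_i\tilde\theta(y_i)t_i .
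\end{equation}

\section{Coideals of Noumi-Sugitani-Dijkhuizen type}\label{coideals}
\subsection{The coideal of a matrix}
\begin{definition}
For modules $V,V'$ and a linear map $J:V\to V'$ put
\[
\bL(J)=\cR_{21}(J\ot1)\cR\in\Hom(V,V')\ot\Uc .
\]
Let $L_J\subseteq\Uc$ be the span of the matrix entries of $\bL(J)$, and let $N_J$ be the unital subalgebra generated by $L_J$.
\end{definition}
Allowing $V'\neq V$ includes twisted reflection equations, such as those used in \cite{Nou}. If $V$ and $V'$ are decomposed into simple summands, then $L_J$ is the sum of the spaces attached to the blocks of $J$.

Let $\gamma\in P$, $v\in V_\nu$, and $\xi\in (V'_{\nu'})^*$. The corresponding entry of $\cR_{21}(J\ot\tau(\gamma))\cR$ is
\begin{equation}\label{entry}
\ell_J^\gamma(\xi,v)=\sum_{a,b}\xi(e_bJf_av)\;\tau(\nu')f_b\,\tau(\gamma+\nu-\beta_a)e_a .
\end{equation}
We omit $\gamma$ if it is zero. The elements multiplying the scalars $\xi(e_bJf_av)$ are linearly independent. The term $(a,b)$ lies in
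\begin{equation}\label{cartan}
G^-_{-\beta_b}\;\tau\big(\gamma+(\nu-\beta_a)+(\nu'-\beta_b)\big)\;U^+_{\beta_a}.
\end{equation}
The first relation of (\ref{R}) gives, for $u,u'\in\Uc$,
\begin{equation}\label{sandwich}
\kow(u)\,\bL(J)\,\kow(u')=\cR_{21}\,\kow^\op(u)(J\ot1)\kow^\op(u')\,\cR .
\end{equation}
We make $\Hom(V,V')$ a right $\Uc$-module by $J\ract u=\sigma(u_{(1)})Ju_{(2)}$.

\begin{lemma}\label{basic}
i) $(\id\ot\kow)\bL(J)=\cR_{21}\bL(J)_{13}\cR_{12}$. Hence $L_J$ is a left coideal.

ii) $\bL(J\ract u)=\kow(\sigma(u_{(1)}))\,\bL(J)\,\kow(u_{(2)})$ for all $u\in\Uc$.

iii) If $J$ is $\cH$-linear, then $L_J$ is stable under $\adl\cH$.
\end{lemma}
\pf Part i) follows from (\ref{R}) and part ii) from (\ref{sandwich}). In iii), $\bL(J)$ commutes with $\kow(\cH)$ by (\ref{sandwich}). Since $1\ot u=(\sigma(u_{(1)})\ot1)\kow(u_{(2)})$, we get
\[
(\id\ot\adl u)\bL(J)=(\sigma(u_{(1)})\ot1)\,\bL(J)\,(u_{(2)}\ot1)\qquad\text{for }u\in\cH.
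\]
The entries of the right side lie in $L_J$. \epf

\subsection{Products}
For $J:V\to V'$ and $K:W\to W'$ define
\[
J*K=\flip\circ J_1\cR_{12}K_2:\ V\ot W\to W'\ot V'.
\]
\begin{lemma}\label{fusion}
$L_{J*K}=L_JL_K$.
\end{lemma}
\pf Let the third leg be $\Uc$. The Yang-Baxter equation in the form $\cR_{13}\cR_{12}\cR_{32}=\cR_{32}\cR_{12}\cR_{13}$ gives
\[
\bL(J)_{13}\,\cR_{12}\,\bL(K)_{23}=\cR_{31}\cR_{32}\,(J_1\cR_{12}K_2)\,\cR_{13}\cR_{23}.
\]
By (\ref{R}), the right side becomes $\bL(J*K)$ after composition with the flip. In weight bases the entries of the left side are the sums $\sum_{c,g}\cR^{cb}_{eg}\,\bL(J)_{ac}\bL(K)_{gf}$. The matrix $(\cR^{cb}_{eg})$ with rows $(e,b)$ and columns $(c,g)$ has nonzero diagonal. Its other entries vanish unless the basis vector $c$ has smaller weight than the basis vector $e$. It is therefore invertible, and the sums span $L_JL_K$. \epf

\subsection{Central elements}
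For $J\in\End(V)$ put $z_J=(\mathrm{tr}\ot\id)\big((\tau(2\rho)\ot1)\bL(J)\big)$. The next lemma restates \cite[Proposition 2]{K08} in our conventions. For $\cC=\mathbb{C}(q^{1/M})$ its last assertion is due to Letzter, see \cite[Theorem 1.6]{KL}.

\begin{lemma}\label{central}
The map $J\mapsto z_J$ is an isomorphism of right $\Uc$-modules from $\bigoplus_{\lambda\in P^+}\End(V(\lambda))$ onto $F_r(\Uc)$. For $J$ in this direct sum, the left coideal generated by $z_J$ is $L_J$. Moreover, $Z(\Bc)\subseteq F_r(\Uc)$.
\end{lemma}
\pf Lemma \ref{basic} ii), cyclicity of the trace, and the relation $\tau(2\rho)\sigma(u)=\sigma^{-1}(u)\tau(2\rho)$ give $z_{J\ract u}=(\adr u)z_J$. If $J$ projects $V(\lambda)$ onto its highest weight line, then $z_J\doteq\tau(2\lambda)$ by (\ref{entry}). The first claim now follows from (\ref{JL}) by comparing dimensions. By Lemma \ref{basic} i), $\kow z_J=\sum z_{E_{ab}}\ot\bL(J)_{ab}$, where $E_{ab}$ runs through the matrix units of the summands. The $z_{E_{ab}}$ are linearly independent, which proves the second claim.

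Let $z\in Z(\Bc)$. The coideal property gives $(\adr b)z=\vep(b)z$ for $b\in\Bc$. Let $Z$ be the span of the weight components of $z$, and write $Z\cdot u$ for $(\adr u)Z$. Then $Z$ is stable under $U^0$ and annihilated by all $x_j,y_j$. Separating weights in the equation for $b=B_i$ shows that $Z\cdot y_i\subseteq Z\cdot U^+$ and $Z\cdot\tilde\theta(y_i)\subseteq Z\cdot U^-$. Since $x_{p(i)}\in U^0\cM\tilde\theta(y_i)\cM$, also $Z\cdot x_{p(i)}\subseteq Z\cdot U^-$. Hence $Z\cdot U^+=Z\cdot\Uc=Z\cdot U^-$. This space has finitely many weights, each of finite multiplicity. \epf

\subsection{The main results}
\begin{theorem}\label{thm1}
Let $J:V\to V'$ be a linear map between modules with $L_J\subseteq\Bc$.

i) The map $J$ is $\Bc$-linear, and it satisfies the reflection equation
\[
J_2\cR_{21}J_1\cR_{12}=\cR_{21}J_1\cR_{12}J_2 .
\]

ii) Assume that $V=V(\mu)$, $V'=V(\lambda)$, and $J\neq0$. Then $\mu=-w_0\delta\lambda$, and $J$ is invertible and unique up to a scalar.

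iii) In the situation of ii), $\dim L_J$ equals the dimension of the image of the algebra $G^+\cH$ in $\End(V(\lambda))$.
\end{theorem}

The \emph{support} of $J$ is the set of $\lambda\in P^+$ such that $J(V)$ has nonzero projection to the $V(\lambda)$-isotypic component of $V'$. We call $J$ \emph{faithful} if each simple ideal of $\gfrak$ acts nontrivially on the simple module of some highest weight in the support. For simple $\gfrak$ this only asks that the support contain a nonzero weight.

For a lattice $Q\subseteq\Lambda\subseteq P$ define
\begin{align*}
T_\Lambda&=\{\tau(\nu+\Theta\nu)\,|\,\nu\in\Lambda\},\\
T_\Lambda^-&=\{\tau(\nu+\Theta\nu)\,|\,\nu\in\Lambda,\ (\nu,\alpha_j)\le0\text{ for all black }j\}.
\end{align*}
The group $T_\Lambda$ contains all $t_j^2$ and has finite index in $\Tt$. It is generated by the monoid $T^-_\Lambda$. Let $\Bc_\Lambda$ be the subalgebra generated by $B_1,\dots,B_n$, the $x_j$, and $T_\Lambda$. For an $(\adl\cM)$-stable subspace $E\subseteq\Uc$ put
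\[
F_\cM(E)=\{u\in E\,|\,\dim(\adl\cM)u<\infty\}.
\]

\begin{theorem}\label{thm2}
Let $J$ be faithful with $L_J\subseteq\Bc$. Let $\Lambda$ be the lattice generated by $Q$ and the support of $J$.

i) One has $N_J=F_\cM(\Bc_\Lambda)$. This algebra is generated by $(\adl\cM)T_\Lambda^-$ and the spaces $(\adl\cM)B_i$ for white $i$.

ii) The algebra $\Bc_\Lambda=N_JT_\Lambda$ is the Ore localization of $N_J$ at $T_\Lambda^-$. Moreover, $\Bc=\bigoplus_t\Bc_\Lambda t$, where $t$ runs through representatives of $\Tt/T_\Lambda$. In particular $\Bc=N_J\Tt$.

iii) The algebras $N_J$ and $\Bc$ have the same image in $\End(W)$ for every module $W$.
\end{theorem}

\section{Matrices whose coideal lies in $\Bc$}\label{matrices}
\subsection{The leading term}
Write $J=\sum_{m\in\mathbb{Q}}J^m$, where $J^m$ collects the blocks $V_\nu\to V'_{\nu'}$ with $h(\nu+\nu')=m$. The term $(a,b)$ of (\ref{entry}) has degree $h(\beta_a)-h(\beta_b)$. It involves only the part $J^m$ with
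\begin{equation}\label{count}
m=h(\nu+\nu')-h(\beta_a)-h(\beta_b).
\end{equation}
Let $V^{[r]}$ be the sum of the weight spaces $V_\nu$ with $h(\nu)=r$.

\begin{lemma}\label{lead}
Let $\gamma\in P$ and $J\neq0$, and assume that all $\ell^\gamma_J(\xi,v)$ lie in $\Bc$. Let $m$ be minimal with $J^m\neq0$.

i) If $J^m$ has a nonzero block $V_\nu\to V'_{\nu'}$, then $\gamma+\nu+\nu'\in P^\Theta$. In particular $m=-h(\gamma)$.

ii) If $V=V(\mu)$, then $J^m$ does not vanish on $V^{[h(\mu)]}$.
\end{lemma}
\pf i) Let $h(\nu+\nu')=m$. By (\ref{count}) only terms with $h(\beta_a)=h(\beta_b)=0$ occur in $\ell_J^\gamma(\xi,v)$. So this entry lies in $\cH$ by (\ref{deg0}). Its component in $U^0$ is $\xi(J^mv)\tau(\gamma+\nu+\nu')$, and the claim follows.

ii) Suppose that $J^m$ vanishes on $V^{[r]}$, where $r\le h(\mu)$. Let $v\in V^{[r]}$ and $h(\nu+\nu')=m+1$. The entry $\ell^\gamma_J(\xi,v)$ has components only in degrees $-1,0,1$. Its component of degree $-1$ involves only vectors $J^mf_av$ with $h(\beta_a)=0$, and so it vanishes. By (\ref{deg0}) the component of degree $1$ vanishes too. The terms with $b=0$ now give $J^mf_av=0$ whenever $h(\beta_a)=1$. Such vectors $f_av$ span $V^{[r-1]}$. Thus, if $J^m$ vanished on $V^{[h(\mu)]}$, it would vanish on $V$. \epf

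In particular, if $J\ne0$ and $L_J\subseteq\Bc$, then $J^0\neq0$ and $J^m=0$ for $m<0$.

\subsection{A commutation relation}
For white $k$ put $Y_k=\mathsf T_{w_0'}(x_{p(k)})$. This is a root vector of weight $-\Theta\alpha_k$.

\begin{lemma}\label{comm}
Assume that $L_J\subseteq\Bc$ and that there is $\zeta\in P^\Theta$ with $J^0(V_\nu)\subseteq V'_{\Theta\nu+\zeta}$ for all $\nu$. Then $J^0y_kv\doteq Y_kJ^0v$ for all white $k$ and all weight vectors $v\in V$.
\end{lemma}
\pf Put $i=p(k)$ and $\beta=-\Theta\alpha_k=w_0'\alpha_i$. Let $\co_\eta(u)$ be the coefficient of $\tau(\eta)x_k$ in $u\in U^-\ot U^0\ot U^+$. The functional $\co_\eta$ vanishes on $y_j\Uc$ and on $\Uc x_j$. With $\vartheta$ as in (\ref{vartheta}), define
\[
\varphi(y)=\co_{\beta-\alpha_k}\big(\vartheta(\tau(\beta)y)\big)\quad\text{for }y\in U^-_{-\beta},\qquad Y=\sum_{\beta_b=\beta}\varphi(f_b)e_b .
\]

We first show that $Y\doteq Y_k$. There is $y'\in\cM^-$ of weight $\alpha_k-w_0'\alpha_k$ with $(\adr y')\tilde\theta(y_i)=t_k^{-1}x_k$. By (\ref{wsym}) the product $y_iy'$ has weight $-\beta$. The formula $(\adr y_j)u=uy_j-y_jt_jut_j^{-1}$ shows that $uy'\equiv(\adr y')u$ modulo $\sum_jy_j\Uc$. Since $\vartheta$ is right $\cH$-linear, we obtain
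\[
\vartheta(\tau(\beta)y_iy')\doteq\tilde\theta(y_i)\,y'\,\tau(\beta)\equiv t_k^{-1}x_k\tau(\beta)\doteq\tau(\beta-\alpha_k)x_k .
\]
Hence $\varphi\neq0$ and $Y\neq0$. Since $\vartheta$ is left $\cH$-linear, $\varphi$ vanishes on the elements of $\sum_jy_jU^-$ of weight $-\beta$. Now apply (\ref{prod}) to a reduced expression of $w_0$ that begins with one of $w_0'$, followed by the reflection for $\alpha_i$. The roots in $\Z\pt$ come first, so their factors contribute only their constant terms to $Y$. All other roots $\gamma_m$ satisfy $h(\gamma_m)\ge1$, while $h(\beta)=1$. So only a multiple of $y_\beta\ot x_\beta$ contributes, and $Y\doteq x_\beta=Y_k$.

Now let $v\in V_\nu$. Put $\nu'=\Theta\nu+\zeta+\beta$ and $\eta=\nu+\nu'-\alpha_k$, and let $\xi\in(V'_{\nu'})^*$. Since $h(\nu+\nu')=1$, the entry $\ell=\ell_J(\xi,v)$ has components only in degrees $-1,0,1$. Thus $\ell^{(1)}=\vartheta(\ell^{(-1)})$. We apply $\co_\eta$ to this equation.

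In $\ell^{(1)}$ only the term with $b=0$ and $\beta_a=\alpha_k$ contributes. It gives $c\,\xi(J^0y_kv)$ with a constant $c\neq0$. In $\ell^{(-1)}$ the terms with $a\neq0$ are mapped by $\vartheta$ into $\sum_j\Uc x_j$ and do not contribute. The remaining terms have $\beta_b=\beta$, and
\[
\tau(\nu')f_b\tau(\nu)=q^{(\nu,\beta)}\,\tau(\nu+\Theta\nu+\zeta)\cdot\tau(\beta)f_b
\]
with $\tau(\nu+\Theta\nu+\zeta)\in\cH$. Their contribution is $q^{(\nu,\beta)}\xi(YJ^0v)$. Both $J^0y_kv$ and $YJ^0v$ have weight $\nu'$, so $c\,J^0y_kv=q^{(\nu,\beta)}YJ^0v$. \epf

\subsection{Obtaining $\cH$-linearity}
\begin{proposition}\label{rigid}
Let $V=V(\mu)$ and $V'=V(\lambda)$, and assume that the space $\cJ=\{J\in\Hom(V,V')\,|\,L_J\subseteq\Bc\}$ is nonzero. Then $\dim\cJ=1$ and $\mu=-w_0\delta\lambda$. A nonzero $J\in\cJ$ is $\cH$-linear, and $J^0$ maps each $V_\nu$ bijectively onto $V'_{\Theta\nu}$.
\end{proposition}
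\pf By Lemma \ref{basic} ii), $\cJ$ is a right $\cH$-submodule of $\Hom(V,V')$. It is a direct sum of simple $\cH$-modules. Each of them contains an eigenvector $J\ne0$ of $\Tt$ with $J\ract y_j=0$ for all $j$. Choose $\zeta\in\mathbb{Q}P^\Theta$ such that $\tau(\eta)J\tau(-\eta)=q^{(\eta,\zeta)}J$ for all $\eta\in P^\Theta$.

Suppose that $J^0$ has a nonzero block $V_\nu\to V'_{\nu'}$. Then $\Theta$ acts by $-1$ on $\nu'-\nu-\zeta$, and it fixes $\nu+\nu'$ by Lemma \ref{lead}. Hence $\nu'=\Theta\nu+\zeta$, so $\zeta\in P^\Theta$ and Lemma \ref{comm} applies. The condition $J\ract y_j=0$ gives $J^0y_j\doteq y_jJ^0$. Putting $Y_j=y_j$, we have
\begin{equation}\label{all}
J^0y_iv\doteq Y_iJ^0v\qquad\text{for all }i=1,\dots,n\text{ and all weight vectors }v.
\end{equation}
Since $V=U^-v_\mu$ and $J^0\neq0$, the vector $w=J^0v_\mu$ is nonzero.

Let $m=(\mu,\alpha_i^\vee)$. Then $Y_i^{m+1}w=0$ by (\ref{all}). The element $Y_i$ is the raising operator of a quantum $\mathfrak{sl}_2$ with root $-\Theta\alpha_i$, for which $w$ has weight $-(\mu+\zeta,\alpha_i^\vee)$. In a finite dimensional module the $r$-th power of the raising operator is injective on vectors of weight $-r$. Hence $(\mu+\zeta,\alpha_i^\vee)\le m$ for all $i$, that is, $-\zeta$ is dominant. Each component of the Dynkin diagram has a white vertex, so $h$ is positive on nonzero dominant weights. As $h(\zeta)=0$, we conclude that $\zeta=0$.

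Thus $\cH$ acts trivially on $\cJ$, which means that every $J\in\cJ$ is $\cH$-linear. The preceding arguments now apply to every nonzero $J\in\cJ$, with $\zeta=0$. The image of $J^0$ is a sum of weight spaces and is stable under $\cM$, hence under the operators implementing the $\mathsf T_j^{\pm1}$. By (\ref{all}) it is stable under all $Y_k$. It is therefore stable under $U^+$ and contains $v_\lambda$.

It follows that $\Theta\lambda$ is a weight of $V$. Also $\Theta\mu$ is a weight of $V'$, because $w\neq0$. Applying $w_0'$ gives $-\delta\lambda\ge w_0\mu$ and $-\delta\mu\ge w_0\lambda$. Together these inequalities force $\mu=-w_0\delta\lambda$. So $w$ has the extremal weight $w_0'w_0\lambda$, and $\cM w$ contains the lowest weight vector of $V'$. Hence $J^0$ is surjective, and it is bijective since $\dim V=\dim V'$. Finally, $J\mapsto J^0v_\mu$ embeds $\cJ$ into the one dimensional space $V'_{w_0'w_0\lambda}$. \epf

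\subsection{The reflection equation}
\noindent{\bf Proof of Theorem \ref{thm1} i) and ii):} Part ii) follows from Proposition \ref{rigid}, since $(J^0)^{-1}J$ is unipotent. To prove $\Bc$-linearity we may pass to blocks and assume that we are in the situation of ii). We know that $J$ is $\cH$-linear. Let $i$ be white and put $J'=B_iJ-JB_i$.

The second tensor factors of $\kow(B_i)-t_i\ot B_i$ lie in $\Bc$ and have no components of negative degree. By (\ref{deg0}) they lie in $\cH$, so they commute with $J$. Hence (\ref{sandwich}) gives
\[
\kow(B_i)\bL(J)-\bL(J)\kow(B_i)=\cR_{21}(J'\ot t_i)\cR .
\]
The left side has entries in $\Bc$. If $J'\neq0$, then Lemma \ref{lead} with $\gamma=\alpha_i$ yields a nonzero map from $V^{[h(\mu)]}$ to $V'^{[-h(\mu)-1]}$. But the lowest weight of $V'$ is $-\delta\mu$, so the second space is zero. Thus $J'=0$, and $J$ is $\Bc$-linear.

Now let $V,V'$ be arbitrary. Since $J$ is $\Bc$-linear, it commutes with the entries of $\bL(J)$. This is the reflection equation. \epf

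\begin{corollary}
$\Bc\cap F_r(\Uc)=Z(\Bc)$.
\end{corollary}
\pf One inclusion is in Lemma \ref{central}. Conversely, if $z_J\in\Bc$ then $L_J\subseteq\Bc$, so $J$ is $\Bc$-linear. For $b\in\Bc$ the coideal property gives $J\ract b=\vep(b)J$, hence $(\adr b)z_J=\vep(b)z_J$. Therefore $z_Jb=b_{(1)}(\adr b_{(2)})z_J=bz_J$. \epf

\section{The algebra generated by $L_J$}\label{generated}
\subsection{The image of $L_J$ under the Letzter map}
Let $W$ be a module, $w\in W_\eta$, and $\xi\in W^*_{\nu'}$. Define
\begin{equation}\label{Psi}
\Psi(\xi,w)=\sum_{h(\beta_a)=0}\ \sum_b\xi(e_bf_aw)\;\tau(\nu')f_b\,\tau(\Theta\eta-\beta_a)e_a ,
\end{equation}
and let $\cA(W)$ be the span of these elements. Clearly $\cA(W\oplus W')=\cA(W)+\cA(W')$. Let $p_\gamma$ be the projection of $W$ onto the sum of the $W_\omega$ with $\omega+\Theta\omega=\gamma$. Moving $\tau(\nu'-\beta_b)$ past $f_b$ in (\ref{Psi}) gives
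\begin{equation}\label{Psi2}
\Psi(\xi,w)=\sum_{h(\beta_a)=0}\ \sum_{b,\gamma}\xi\big(e_b\tau(-\beta_b)p_\gamma f_aw\big)\;\tau(\beta_b)f_b\;\tau(\gamma)\;e_a .
\end{equation}

We call $J$ \emph{regular} if $L_J\subseteq\Bc$ and $J^0$ is bijective.

\begin{lemma}\label{image}
If $J:V\to V'$ is regular, then $\psi(L_J)=\cA(V')$.
\end{lemma}
\pf By Proposition \ref{rigid}, applied to the blocks of $J$, the map $J^0$ is $\cH$-linear and sends $V_\nu$ to $V'_{\Theta\nu}$. Consider (\ref{entry}) and (\ref{cartan}) with $\gamma=0$. The map $\psi$ annihilates the terms with $h(\beta_a)>0$. It also annihilates the terms involving $J^m$ with $m\neq0$, because $h$ takes the value $m$ on the argument of $\tau$ in (\ref{cartan}). The remaining terms lie in $\cA$, and in them $J^0f_a=f_aJ^0$. Hence $\psi(\ell_J(\xi,v))=\Psi(\xi,J^0v)$. \epf

\noindent{\bf Proof of Theorem \ref{thm1} iii):} The map $J$ is regular by Proposition \ref{rigid}, so $\dim L_J=\dim\cA(V(\lambda))$. The elements $\tau(\beta_b)f_b\tau(\gamma)e_a$ in (\ref{Psi2}) are linearly independent. Hence this dimension equals that of the span of the operators $e_b\tau(-\beta_b)p_\gamma f_a$ with $h(\beta_a)=0$. The $p_\gamma$ are the projections onto the joint eigenspaces of $\Tt$. So these operators span the image of $G^+\Tt\cM^-=G^+\cH$. \epf

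From now on $J$ and $\Lambda$ are as in Theorem \ref{thm2}.

\begin{lemma}\label{powers}
$\psi(N_J)=\sum_{\lambda\in\Lambda\cap P^+}\cA(V(\lambda))$.
\end{lemma}
\pf Replace $J$ by the direct sum of its nonzero blocks between simple summands. This changes neither $L_J$ nor the support, and it makes $J$ regular by Proposition \ref{rigid}.

If $J$ and $K$ are regular, then so is $J*K$. Indeed, $L_{J*K}\subseteq\Bc$ by Lemma \ref{fusion}. The parts $J^m$, $K^{m'}$ and the summand $f_a\ot e_a$ of $\cR$ contribute to $(J*K)^{m+m'+2h(\beta_a)}$. Therefore
\[
(J*K)^0=\flip\circ J^0_1\Big(\kappa\sum_{h(\beta_a)=0}f_a\ot e_a\Big)K^0_2,
\]
which is bijective. Lemmas \ref{fusion} and \ref{image} now give $\psi((L_J)^m)=\cA(V'^{\ot m})$ for all $m\ge0$.

Tensor products decompose as in the classical case. There $V'$ is a faithful representation of the connected semisimple group $G_\Lambda$ with Lie algebra $\gfrak$ and character lattice $\Lambda$. As $G_\Lambda$ is closed in $SL(V')$, the matrix coefficients of $V'$ generate its coordinate ring. So the simple summands of the tensor powers of $V'$ are exactly the $V(\lambda)$ with $\lambda\in\Lambda\cap P^+$. \epf

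\subsection{Finding the generators in $N_J$}
\begin{proposition}\label{gens}
The algebra $N_J$ contains $T_\Lambda^-$ and all $B_i$ with $i$ white.
\end{proposition}
\pf Let $\eta\in\Lambda$ satisfy $(\eta,\alpha_j)\le0$ for all black $j$. The dominant weight $\lambda$ in the Weyl group orbit of $\eta$ lies in $\Lambda$. Let $w\in V(\lambda)_\eta$ be nonzero. This is an extremal vector, so $y_jw=0$ for all $j$. Only terms with $a=0$ survive in (\ref{Psi}). For $\nu'=\eta$ we obtain $\Psi(\xi,w)=\xi(w)\tau(\eta+\Theta\eta)$.

Now take $\eta=\Theta\alpha_i-\alpha_i\in Q$. Then $\Theta\eta=-\eta$, so $(\eta,\alpha_j)=0$ for all $j$. Also $(\eta,\alpha_i)=-(\eta,\eta)/2<0$, so $x_iw\neq0$. For $\nu'=\eta+\alpha_i$ we obtain $\Psi(\xi,w)\doteq\xi(x_iw)\,y_it_i$.

By Lemma \ref{powers}, $\psi(N_J)$ thus contains $T_\Lambda^-=\psi(T_\Lambda^-)$ and $y_it_i=\psi(B_i)$. The claim follows because $\psi$ is injective on $\Bc$. \epf

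\subsection{The $\cM$-locally finite part}
Consider the subalgebras
\[
\cA_\Lambda=G^-T_\Lambda\cM^+,\qquad\cH_\Lambda=(G^-\cap\cM)T_\Lambda\cM^+ .
\]
Both are stable under $\adl\cM$. In fact, so is every subalgebra that contains all $x_j$ and $y_jt_j$ and is normalized by the $t_j$. Let $\cN\subseteq G^-$ be the subalgebra generated by the spaces $(\adl\cM)(y_it_i)$ for white $i$. These spaces are finite dimensional by the quantum Serre relations.

\begin{lemma}\label{locfin}
i) $F_\cM(\cH_\Lambda)=(\adl\cM)T_\Lambda^-$ and $F_\cM(\cH_\Lambda)T_\Lambda=\cH_\Lambda$.

ii) $\cA_\Lambda=\cN\cH_\Lambda$ and $F_\cM(\cA_\Lambda)=\cN F_\cM(\cH_\Lambda)$.
\end{lemma}
\pf i) The space $\cH_\Lambda$ is the direct sum of the $(\adl\cM)$-submodules
\[
(G^-\cap\cM)\,\tau(\nu+\Theta\nu+2\Z\pt)\,\cM^+,\qquad\nu\in\Lambda,
\]
one for each coset. The orthogonal projection of $\nu+\Theta\nu$ to the span of $\pt$ is twice that of $\nu$, and the complementary part does not affect $\adl\cM$. Dropping this part identifies each submodule with a direct summand of the simply connected form of $\cM$. The first equality thus follows from (\ref{JL}) for $\cM$.

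The space $F_\cM(\cH_\Lambda)T_\Lambda$ is a subalgebra of $\cH_\Lambda$ containing $T_\Lambda$. Let $\nu$ be minus the sum of the positive roots in $\Z\pt$. Then $t=\tau(2\nu)\in T_\Lambda^-$ satisfies $(\adl x_j)t\doteq x_jt$ and $(\adl y_j)t\doteq y_jt_jt$. This proves the second equality.

ii) We have $uu'=((\adl u_{(1)})u')u_{(2)}$ and $\kow\cH_\Lambda\subseteq\cH\ot\cH_\Lambda$. Hence $\cN\cH_\Lambda$ is a subalgebra of $\cA_\Lambda$. It contains the generators, so it equals $\cA_\Lambda$.

Let $\varpi$ be the projection of the Hopf algebra $U^-U^0\cM^+$ onto its degree zero part $\cM U^0$. The elements $u$ with $(\id\ot\varpi)\kow u=u\ot1$ form an $(\adl\cM)$-stable subalgebra, which contains $\cN$. By Radford's theorem \cite{Rad}, multiplication is injective on the tensor product of this subalgebra with $\cM U^0$. So $\cA_\Lambda\cong\cN\ot\cH_\Lambda$ as $(\adl\cM)$-modules.

Since $\cN$ is locally finite, $\cN\ot F_\cM(\cH_\Lambda)$ is locally finite. Conversely, a finite dimensional submodule $E$ lies in $\cN'\ot\cH_\Lambda$ for a finite dimensional submodule $\cN'\subseteq\cN$. Contraction is a module map $\cN'^*\ot E\to\cH_\Lambda$. Its image $E'$ is a finite dimensional submodule, and $E\subseteq\cN'\ot E'$. \epf

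\subsection{The proof of Theorem \ref{thm2}}
By Theorem \ref{thm1} and Lemma \ref{basic} iii), $N_J$ is generated by a finite dimensional $(\adl\cH)$-module. So it is stable under $\adl\cH$ and locally finite. By Lemma \ref{powers} and (\ref{Psi2}) we have $\psi(N_J)\subseteq\cA_\Lambda$. Since $\psi$ commutes with $\adl\cM$, it follows that
\[
\psi(N_J)\subseteq\mathcal F:=F_\cM(\cA_\Lambda).
\]
Let $N'$ be generated by $(\adl\cM)T_\Lambda^-$ and the spaces $(\adl\cM)B_i$ for white $i$. Then $N'\subseteq N_J$ by Proposition \ref{gens}.

Let $u\in\mathcal F$ be homogeneous of degree $-r$. By Lemma \ref{locfin} it is a sum of products of $r$ elements of the spaces $(\adl\cM)(y_it_i)$ and one element of $(\adl\cM)T_\Lambda^-$. Replace each $y_it_i$ by $B_i$. This gives $b\in N'$ such that $u-\psi(b)\in\mathcal F$ has components only in degrees greater than $-r$. The space $\mathcal F$ is graded, so induction on $r$ gives $\psi(N')=\mathcal F$. Therefore
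\begin{equation}\label{main}
N'=N_J,\qquad\psi(N_J)=F_\cM(\cA_\Lambda).
\end{equation}

The group $T_\Lambda$ normalizes $N_J$, so $N_JT_\Lambda$ is an algebra. It contains the $B_i$ for white $i$, and it contains $\cH_\Lambda$ by Lemma \ref{locfin} i). Hence it contains $\Bc_\Lambda$. Each $B_i$ is an eigenvector for conjugation by $\Tt$, because $\psi(B_i)$ is one. So $\Bc_\Lambda$ is stable under $\adl\cM$ and contains $N'$. Thus $\Bc_\Lambda=N_JT_\Lambda$. The elements of $T_\Lambda^-$ are normal in $N_J$ and generate the group $T_\Lambda$, so this algebra is the Ore localization.

By (\ref{main}) and Lemma \ref{locfin} we have $\psi(\Bc_\Lambda)=\mathcal FT_\Lambda=\cA_\Lambda$. Comparing with (\ref{main}) gives $N_J=F_\cM(\Bc_\Lambda)$. Applying $\psi^{-1}$ to $\cA=\bigoplus_t\cA_\Lambda t$ completes the proof of i) and ii).

For iii), let $S$ be the image of $N_J$ in $\End(W)$. The inverse of an operator on $W$ is a polynomial in that operator. Hence $S$ contains the image of $T_\Lambda$. If $t\in\Tt$, then $t^m\in T_\Lambda$ for some $m>0$. The operator $t$ is diagonalizable, and its eigenvalues are powers of $q^{1/M}$. Distinct eigenvalues have distinct $m$-th powers, so $t$ acts as a polynomial in $t^m$. Thus $S$ contains the image of $N_J\Tt=\Bc$. \epf

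\subsection{Invariants}
For a subset $L\subseteq\Uc$ and a module $V$ put $V^L=\{v\in V\,|\,uv=\vep(u)v\text{ for all }u\in L\}$. The pair $(\gfrak,\gfrak^\theta)$ is \emph{irreducible} if $\gfrak$ is simple, or if $\gfrak$ is the sum of two simple ideals interchanged by $\theta$.

\begin{corollary}\label{conj}
Let $(\gfrak,\gfrak^\theta)$ be irreducible, let $z\in Z(\Bc)$ be nonscalar, and let $L$ be the left coideal generated by $z$. Then $L$ and $\Tt$ generate $\Bc$, and
\[
V^L=V^{\Bc},\qquad \Hom_L(V,V')=\Hom_{\Bc}(V,V')
\]
for all modules $V,V'$. In particular, Conjectures 1 and 2 of \cite{K08} hold: $V(\nu)^{L_\mu}=V(\nu)^{\Bc}$ for all nonzero $\mu\in P_{Z(\Bc)}$ and all $\nu\in P^+$.
\end{corollary}
\pf By Lemma \ref{central} we have $z=z_J$ and $L=L_J\subseteq\Bc$, where $J$ has a nonzero block in $\End(V(\lambda))$ for some $\lambda\neq0$. If $\gfrak$ is simple, then $J$ is faithful. Otherwise $\delta$ interchanges the two components of the Dynkin diagram. Since $\lambda=-w_0\delta\lambda$ by Theorem \ref{thm1}, the weight $\lambda$ is nonzero on both, and $J$ is again faithful. Theorem \ref{thm2} ii) gives the first claim. Theorem \ref{thm2} iii) for $W=V\oplus V'$ gives the equality of the spaces of homomorphisms. Invariants are homomorphisms from $V(0)$. Finally, take $z=d_{-w_0\mu}$. \epf

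The weight $\mu=0$ has to be excluded, since $L_0=\cC$.

\subsection{Examples}
Theorem \ref{thm2} shows that $N_J=\Bc$ if and only if $\pt=\emptyset$ and $(1+\Theta)\Lambda=P^\Theta$. Indeed, if $\pt\neq\emptyset$, then $T_\Lambda\ne T_\Lambda^-$, and $\Bc_\Lambda$ is not locally finite under $\adl\cM$. For a split pair with simple $\gfrak$ one has $P^\Theta=0$. In this case every nonscalar central element generates $\Bc$ as a left coideal subalgebra.

For the pair $FII$ one has $P=Q$ and $P^\Theta=\Z\alpha_1+\Z\alpha_2+\Z\alpha_3$. Moreover, $\alpha_4+\Theta\alpha_4=-\alpha_1-2\alpha_2-3\alpha_3$, so $(1+\Theta)P$ has index $4$ in $P^\Theta$. Hence all coideals $L_\mu$ with $\mu\neq0$ generate the same algebra, and $\Bc$ is free of rank $4$ over its localization.

\end{document}
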